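\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\Local}{\mathsf{Local}}
\newcommand{\Split}{\mathsf{SS}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\title{Non-Malleable Codes for Small-Depth Circuits via Parity Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ball, Dachman-Soled, Guo, Malkin and Tan (FOCS 2018) that explicit, efficient and unconditional non-malleable codes exist against polynomial-size circuits of small depth. The error is negligible. A $k$-bit message is encoded into $n=k^{1+o(1)}$ bits for constant depth, and into $n=k^{1+c}$ bits, for any constant $c>0$, for depth $\Theta(\log n/\log\log n)$.

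The main observation is that replacing each bit by a random block with that parity already reduces small-depth tampering to local tampering. The random restriction that simplifies the circuit then appears only in the analysis, so nothing has to be derandomized. A second elementary reduction leads from local to split-state tampering. The only results used without proof are H{\aa}stad's switching lemma and, as in the original proof, a split-state non-malleable code.
\end{abstract}

\section{Introduction}

Dziembowski, Pietrzak and Wichs~\cite{DPW10} defined non-malleable codes to protect data from attacks too strong for error correction or detection. A message $x$ is encoded by a randomized algorithm $\E$, an adversary applies a function $f$ to the codeword, and the receiver decodes, obtaining $\D(f(\E(x)))$. The code is non-malleable against a class of functions if, for every $f$ in the class, the receiver gets either $x$ or a value unrelated to $x$. The class cannot contain the function that decodes, flips a bit and encodes again. It is therefore natural to try the classes for which lower bounds are known, such as small-depth circuits. We write $k$ for the message length and $n$ for the codeword length.

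\paragraph{Prior work on small-depth tampering.}
Ball, Dachman-Soled, Kulkarni and Malkin~\cite{BDKM16} handled \emph{local} functions, in which each output bit reads few input bits. Chattopadhyay and Li~\cite{CL17} gave the first unconditional code against $\AC^0$, with $n=2^{O(\sqrt k)}$. Ball, Dachman-Soled, Guo, Malkin and Tan~\cite{BDGMT18} gave the first efficient one. Their proof applies a derandomized switching lemma once for each layer of the circuit, and passes through a class of ``leaky'' tampering functions defined by an adaptive game. Ball, Guo and Wichs~\cite{BGW19} later constructed codes against decision trees. Combining these with the reduction of~\cite{BDGMT18}, they obtained security against larger circuits with smaller error.

\subsection{This work: A short proof for small-depth circuits}

We give a new proof of the main theorem of~\cite{BDGMT18}.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
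There are explicit, efficient, unconditional non-malleable codes with negligible error against polynomial-size circuits of unbounded fan-in, with either of the following sets of parameters:
\begin{enumerate}
\item constant depth, or even depth $o(\log n/\log\log n)$, and $n=k^{1+o(1)}$;
\item depth $c'\log n/\log\log n$ and $n=k^{1+c}$, where $c\in(0,1)$ is any constant and $c'>0$ depends only on $c$.
\end{enumerate}
\end{theorem}

The proof uses no pseudorandom restriction or generator, no theorem about fooling CNFs, and no leaky tampering class. The encoder is not recursive: the depth of the adversary only determines a block length. As in~\cite{BDGMT18}, decoding is deterministic and is always correct when there is no tampering.

\subsection{Our Techniques}

Like~\cite{BDKM16,BDGMT18,BGW19}, we work with the non-malleable reductions of Aggarwal, Dodis, Kazana and Obremski~\cite{ADKO15}. We reduce to split-state tampering, where the two halves of a string are modified independently. There are two steps.

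\paragraph{Small-Depth Circuits to Local Functions.}
A random restriction turns a small-depth circuit into a local function of the variables left free. In~\cite{BDGMT18} the message is written on these variables, so the decoder has to find them. The codeword must then contain a description of the restriction, and that description can itself be tampered with. This is why that proof needs both derandomization and leakage.

We instead encode each bit as a random block with that parity. One way to sample such a block is to apply a truly random restriction, fill in all but one of the free variables at random, and use the last one to correct the parity. The resulting distribution does not depend on which variables were free, and the decoder has no need to know. So the ordinary switching lemma applies. The decoder reads a whole block to recover one bit, which only multiplies the locality by the block length.

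\paragraph{Local Functions to Split State.}
We first encode both halves so that any small set of bits is uniform. The right half gets a much longer encoding, so the tampered left half can see only a harmless part of it. To protect the other direction, we put each bit of the left encoding at a random address in its own large table. The tampered right half reads a fixed set of cells, and few of these are occupied. The addresses are written in the clear, because a local function cannot use them to choose where to look.

\begin{remark}[Relation to earlier techniques]
The plan of the second step, a short and sparsely placed left encoding next to a long right encoding, is due to~\cite{BDKM16}. The versions with deterministic decoding in~\cite{BDKM16,BDGMT18} generate the positions from a pseudorandom seed. Our change is to use independent, unprotected addresses.

The first step rests on the fact that a restriction of parity is still a parity, which is the basis of the classical circuit lower bounds~\cite{FSS84,Ajt83,Has86}. Parity encodings have long been used against $\AC^0$ \emph{leakage}, for example in~\cite{FRRTV10,BIS19}. Truly random restrictions also appear in the extractor-based analysis of~\cite{CL17}. We are not aware of an earlier use of parity sharing as a non-malleable reduction from circuits to local functions.
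\end{remark}

\subsection{Related Work}

For the split-state model we use the code of Li~\cite{Li17}. The proof in~\cite{BDGMT18} uses its successor~\cite{Li19}, which would serve equally well. That proof also relies on the switching lemma of Trevisan and Xue~\cite{TX13} and on the theorem of Bazzi~\cite{Baz09}, neither of which is needed here. The codes of~\cite{BGW19} have error $\exp(-n^{\Omega(1)})$ against constant-depth circuits of size $\exp(n^{\Omega(1)})$. This goes beyond the theorem of~\cite{BDGMT18}, and we do not reprove it.

\paragraph{Conditional constructions.}
Codes against $\AC^0$ were built in~\cite{BDKM18} from a common reference string and cryptographic assumptions. Codes against general circuits of bounded polynomial size are known under hardness assumptions~\cite{BDL22,BSS23}. Everything below is unconditional.

\section{Preliminaries}

\subsection{Basic Notation}

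Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. For a string $x$ and a set of positions $J$, we write $x_J$ for the bits of $x$ in $J$. Statistical distance is denoted by $\Delta$. A quantity is negligible if it is $n^{-\omega(1)}$.

\subsection{Non-malleable Reductions and Codes}

\begin{definition}[Coding scheme~\cite{DPW10}]
A coding scheme is a randomized map $\E:\zo^k\to\zo^n$ together with a deterministic map $\D:\zo^n\to\zo^k\cup\{\bot\}$ such that $\D(\E(x))=x$ always holds. It is \emph{total} if $\D$ never outputs $\bot$. It is \emph{explicit and efficient} if both maps are computed by uniform algorithms in time polynomial in $k$.
\end{definition}

\begin{definition}[Non-malleable reduction and code~\cite{ADKO15}]
A coding scheme \emph{reduces $\cF$ to $\cG$ with error $\varepsilon$} if for every $f\in\cF$ there is a random function $g$, taking values in $\cG$, such that
\[
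\Delta\big(\D(f(\E(x))),\,g(x)\big)\le\varepsilon\qquad\text{for all }x\in\zo^k .
\]
The distribution of $g$ may depend on $f$ but not on $x$. The scheme is a \emph{non-malleable code against $\cF$} if $\cG$ consists of the identity and the constant functions, including the constant $\bot$.
\end{definition}

\begin{lemma}[Composition~\cite{ADKO15}]\label{lem:comp}
Suppose a total scheme $(\E_1,\D_1)$ reduces $\cF$ to $\cG$ with error $\varepsilon_1$, and $(\E_2,\D_2)$ reduces $\cG$ to $\cH$ with error $\varepsilon_2$. Then $(\E_1\circ\E_2,\D_2\circ\D_1)$ reduces $\cF$ to $\cH$ with error $\varepsilon_1+\varepsilon_2$.
\end{lemma}

\begin{proof}
For each value of $\E_2(x)$, replace $\D_1\circ f\circ\E_1$ by a random $g\in\cG$, at cost $\varepsilon_1$. Then, for each value of $g$, replace $\D_2\circ g\circ\E_2$ by a random member of $\cH$, at cost $\varepsilon_2$.
\end{proof}

\subsection{Tampering Function Families}

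\subsubsection{Split-State and Local Functions}

The class $\Split_m$ consists of the maps $(x,y)\mapsto(g_1(x),g_2(y))$, where $g_1,g_2:\zo^m\to\zo^m$ are arbitrary. The class $\Local^\ell_N$ consists of the maps $\zo^N\to\zo^N$ in which each output bit is a function of a fixed set of at most $\ell$ input bits.

\begin{theorem}[Li~\cite{Li17}]\label{thm:li}
For every $m$ there is an explicit non-malleable code against $\Split_m$, with efficient encoder and decoder, rate $\Omega(1/\log m)$ and error $2^{-\Omega(m/\log m)}$.
\end{theorem}

After padding the message with zeros, this gives for every $k$ a code for $k$-bit messages with $k\le m=O(k\log k)$ and error $2^{-\Omega(k)}$.

\subsubsection{Small-Depth Circuits}

The class $\AC_d(S)$ consists of the maps $\zo^n\to\zo^n$ computed by depth-$d$ circuits with at most $S$ AND and OR gates of unbounded fan-in. The circuit is fed with literals and constants, and each output is a gate, a literal or a constant. Allowing negations elsewhere, or measuring size separately for each output, changes $S$ by a factor of at most $2n$.

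\subsection{Two Standard Ingredients}

\subsubsection{An Encoding with Uniform Partial Views}

We use a packed form of Shamir's secret sharing~\cite{Sha79}. It takes the place of the reconstructable probabilistic encodings in~\cite{BDKM16,BDGMT18}.

\begin{lemma}\label{lem:share}
For $1\le m\le h$ there is a total coding scheme $(\Sh_h,\Rec_h)$ from $m$ bits to $2h\lceil\log 2h\rceil$ bits, running in time $\mathrm{poly}(h)$, such that for every $x$, any set of at most $h$ bits of $\Sh_h(x)$ is uniformly distributed.
\end{lemma}

\begin{proof}
Let $s=\lceil\log 2h\rceil$, and write the elements of $\mathbb F_{2^s}$ as $s$-bit strings. The encoder picks $r_0,\dots,r_{h-1}\in\mathbb F_{2^s}$ uniformly and outputs the values of
\[
\sum_{j=0}^{h-1}r_jX^j+\sum_{j=1}^{m}x_jX^{h-1+j}
\]
at $2h$ fixed distinct points. The first sum makes any $h$ of these values uniform and independent, and any $h$ bits lie within $h$ values. The decoder interpolates a polynomial of degree less than $2h$, and sets $x_j=1$ exactly when the coefficient of $X^{h-1+j}$ is nonzero.
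\end{proof}

\subsubsection{H{\aa}stad's Switching Lemma}

A restriction $\rho\gets\cR_p$ treats the variables independently, leaving each one free with probability $p$ and otherwise fixing it to a uniform bit.

\begin{theorem}[\cite{Has86}; see {\cite[Section~4.4]{OD14}} for this form]\label{thm:switch}
Let $F$ be a CNF or DNF of width at most $w$, and let $\rho\gets\cR_p$. The probability that $F|_\rho$ has decision-tree depth at least $t$ is at most $(5pw)^t$.
\end{theorem}

We need only its usual iterated form.

\begin{corollary}\label{cor:switch}
Let $t,q\ge2$ be integers, $p=(5tq)^{-d}$ and $f\in\AC_d(S)$. Except with probability $Sq^{-t}$ over $\rho\gets\cR_p$, every output bit of $f|_\rho$ depends on at most $2^t$ variables.
\end{corollary}

\begin{proof}
Sample $\rho$ as $d$ successive restrictions from $\cR_{1/(5tq)}$. We maintain that after $j$ of them, every gate of height at most $j$ has a decision tree of depth at most $t$. Literals and constants have such trees at the start. An OR of such trees is a DNF of width $t$, and an AND of them is a CNF of width $t$. By Theorem~\ref{thm:switch}, the next restriction therefore fails on a given gate of the next height with probability at most $q^{-t}$. Take a union bound over the $S$ gates, and note that a tree of depth $t$ contains fewer than $2^t$ variables.
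\end{proof}

\section{Non-Malleable Codes for Small-Depth Circuits}

\subsection{NM-Reducing Small-Depth Circuits to Local Functions}

\begin{lemma}\label{lem:parity}
Let $t,q\ge2$ be integers, $b=(5tq)^{d+1}$ and $\ell=2^tb$. For all $N$ and $S$, the total scheme of Figure~\ref{fig:parity}, from $N$ bits to $bN$ bits, reduces $\AC_d(S)$ to $\Local^\ell_N$ with error $(S+N)q^{-t}$.
\end{lemma}

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Encoding $x\in\zo^N$.} Output $N$ independent blocks of $b$ bits, where block $i$ is uniform among the strings of parity $x_i$.

\medskip
\textbf{Decoding.} Output the parity of each block.
\end{minipage}}
\caption{The reduction from small-depth circuits to local functions.}
\label{fig:parity}
\end{figure}

\begin{proof}
Correctness is clear. Fix $f\in\AC_d(S)$ and let $p=(5tq)^{-d}$. Choose $r\in\zo^{bN}$ uniformly. Independently, choose $V\subseteq[bN]$ by including each position with probability $p$. The restriction $\rho$ that leaves $V$ free and agrees with $r$ elsewhere is distributed as $\cR_p$.

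The \emph{pivot} of a block is its first position in $V$, or simply its first position if it contains none from $V$. For $x\in\zo^N$, obtain $c(x)$ from $r$ by resetting the pivot of each block $i$ so that the block has parity $x_i$. For every fixed $V$ the non-pivot bits are uniform and independent, so $c(x)$ is distributed exactly as $\E(x)$. Thus the random function
\[
g(x)=\D\big(f(c(x))\big),
\]
which is determined by $(V,r)$, satisfies that $g(x)$ is distributed as $\D(f(\E(x)))$ for every $x$.

Call $(V,r)$ \emph{good} if $V$ meets every block and every output bit of $f|_\rho$ depends on at most $2^t$ variables. A given block misses $V$ with probability $(1-p)^b\le e^{-5tq}\le q^{-t}$. Together with Corollary~\ref{cor:switch}, this shows that $(V,r)$ is good except with probability $(S+N)q^{-t}$.

Fix a good pair. All pivots lie in $V$, so $c(x)$ is consistent with $\rho$ for every $x$. Each bit of $c(x)$ depends on at most one bit of $x$, and hence each bit of $f(c(x))$ depends on at most $2^t$ bits of $x$. A bit of $g(x)$ is the parity of $b$ of these, so $g\in\Local^\ell_N$. Replacing $g$ by the identity when $(V,r)$ is not good proves the lemma.
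\end{proof}

\subsection{NM-Reducing Local to Split State}

\begin{lemma}\label{lem:tables}
For all sufficiently large $m$ and all $1\le\ell\le m$, there is an explicit, efficient and total coding scheme from $2m$ bits to $N=O(\ell^2m\log^5m)$ bits that reduces $\Local^\ell_N$ to $\Split_m$ with error $2^{-m}$.
\end{lemma}

Let $B=2^\beta$ be the least power of two that is at least $\ell^2\log^4m$, so that $\beta=O(\log m)$. We apply Lemma~\ref{lem:share} to $m$-bit messages with two different thresholds:
\begin{itemize}
\item on the left, threshold $m$ and length $a=O(m\log m)$;
\item on the right, threshold $h=\ell a(\beta+1)$ and length $a'=O(\ell m\log^3m)$.
\end{itemize}
Since $\ell(a\beta+a')=O(\ell^2m\log^3m)$, for large $m$ we have
\begin{equation}\label{eq:sparse}
\ell(a\beta+a')\le mB/6 .
\end{equation}
The scheme is given in Figure~\ref{fig:tables}. It is correct and total, and its length is $N=a\beta+aB+a'=O(\ell^2m\log^5m)$.

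\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Encoding $(x,y)\in\zo^m\times\zo^m$.}
\begin{enumerate}
\item Sample $u\gets\Sh_m(x)$ and $v\gets\Sh_h(y)$ independently.
\item Sample independent uniform addresses $z=(z_1,\dots,z_a)$, each in $\zo^\beta$.
\item For $i\in[a]$, let $T_i$ be a table of $B$ bits, indexed by $\zo^\beta$, with $T_i[z_i]=u_i$ and zeros elsewhere.
\item Output $(z,T_1,\dots,T_a,v)$.
\end{enumerate}
\textbf{Decoding $(\tilde z,\tilde T_1,\dots,\tilde T_a,\tilde v)$.} Set $\tilde u_i=\tilde T_i[\tilde z_i]$ for $i\in[a]$, and output $(\Rec_m(\tilde u),\Rec_h(\tilde v))$.
\end{minipage}}
\caption{The reduction from local functions to split state.}
\label{fig:tables}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:tables}]
Fix $f\in\Local^\ell_N$, and use tildes for the parts of the tampered codeword.

\paragraph{Few occupied cells are seen.}
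Let $Q$ be the set of codeword positions on which $\tilde z$ or $\tilde v$ depends. It is determined by $f$ alone, and $|Q|\le mB/6$ by~\eqref{eq:sparse}. Let $I$ be the set of $i\in[a]$ such that cell $z_i$ of table $i$ lies in $Q$. The events $i\in I$ are independent, and their probabilities $\mu_i$ sum to at most $|Q|/B\le m/6$. Hence
\[
\Pr\big[|I|\ge m\big]\le\sum_{K\subseteq[a],\,|K|=m}\ \prod_{i\in K}\mu_i\le\frac{(m/6)^m}{m!}\le(e/6)^m\le2^{-m}.
\]
From now on fix any $z$ with $|I|<m$. Every table cell in $Q$ is either zero or a bit of $u_I$. Therefore $\tilde z$ and $\tilde v$ are functions of $(u_I,v)$.

\paragraph{A few probes separate the two sides.}
Consider the following deterministic procedure, which probes $u$ and $v$.
\begin{enumerate}
\item Read $u_I$.
\item Read the at most $\ell a\beta$ bits of $v$ on which $\tilde z$ depends. Now $\tilde z$ is determined.
\item Read the at most $\ell a$ bits of $v$ on which the $a$ cells $\tilde T_i[\tilde z_i]$ depend.
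\end{enumerate}
Its transcript is $w=(\alpha,J,\gamma)$, where $\alpha=u_I$, the set $J$ consists of the positions read in $v$, and $\gamma=v_J$. We always have $|J|\le\ell a(\beta+1)=h$.

Given $w$, the addresses $\tilde z$ are fixed, and so is every bit of $v$ that affects the cells they select. Thus $\tilde u=\varphi(u)$. Also $u_I$ is fixed, so $\tilde v=\psi(v)$. The functions $\varphi$ and $\psi$ depend only on $f$, $z$ and $w$.

\paragraph{The probes reveal nothing.}
A possible transcript $(\alpha,J,\gamma)$ occurs exactly when $u_I=\alpha$ and $v_J=\gamma$. By Lemma~\ref{lem:share}, this has probability $2^{-|I|-|J|}$ whatever $(x,y)$ is. The event is the conjunction of a condition on $u$ and a condition on $v$, so $u$ and $v$ remain independent given $w$.

We can now describe the random split-state function. Sample $z$, and output the identity if $|I|\ge m$. Otherwise sample $w$ from the distribution just computed. Then, independently for all $x,y\in\zo^m$, sample
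\[
u^x\gets\Sh_m(x)\ \text{ conditioned on }\ u^x_I=\alpha,
\qquad
v^y\gets\Sh_h(y)\ \text{ conditioned on }\ v^y_J=\gamma,
\]
and define $g_1(x)=\Rec_m(\varphi(u^x))$ and $g_2(y)=\Rec_h(\psi(v^y))$. The distribution of $(g_1,g_2)\in\Split_m$ depends only on $f$. For every $(x,y)$ and every $z$ with $|I|<m$, the triple $(w,u^x,v^y)$ is distributed as $(w,u,v)$ in the real experiment, so $(g_1(x),g_2(y))$ is distributed as the decoder's output. The remaining $z$ have total probability at most $2^{-m}$.
\end{proof}

\subsection{Putting It All Together}

\begin{lemma}\label{lem:all}
Let $k$ be sufficiently large, and let $d\ge1$ and $t,q\ge2$ be integers such that $\ell=2^t(5tq)^{d+1}\le k$. There is an explicit, efficient coding scheme for $k$-bit messages, of length
\[
n=O(\ell^3k\log^6k),
\]
that for every $S$ is non-malleable against $\AC_d(S)$ with error $(S+n)q^{-t}+2^{-\Omega(k)}$.
\end{lemma}

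\begin{proof}
Encode the message into $2m$ bits by Theorem~\ref{thm:li}, where $k\le m=O(k\log k)$. Encode the result into $N=O(\ell^2k\log^6k)$ bits by Lemma~\ref{lem:tables}, and that into $n=bN\le\ell N$ bits by Lemma~\ref{lem:parity}. By Lemma~\ref{lem:comp}, the error is at most $(S+N)q^{-t}+2^{-m}+2^{-\Omega(k)}$.
\end{proof}

\begin{theorem}\label{thm:main}
The following explicit, efficient, information-theoretic non-malleable codes exist.
\begin{enumerate}
\item A code of length $n=k^{1+o(1)}$ with negligible error against all polynomial-size circuits of constant depth. The same holds for any efficiently computable depth bound $d=o(\log k/\log\log k)$.
\item For every constant $c\in(0,1)$, a code of length $n=\lfloor k^{1+c}\rfloor$ with negligible error against all polynomial-size circuits of depth $c'\log n/\log\log n$, where $c'=c/14$.
\end{enumerate}
\end{theorem}

\begin{proof}
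Apply Lemma~\ref{lem:all} with $q=t=\lceil\log k/\log\log\log k\rceil$. Then $2^t=k^{o(1)}$, and $5tq\le\log^2k$ for large $k$. Hence
\[
\ell\le k^{o(1)}(\log k)^{2d},\qquad
n\le k^{1+o(1)}(\log k)^{6d},\qquad
q^{-t}=k^{-(\log\log k)^{1-o(1)}},
\]
where the $o(1)$ terms do not depend on $d$. In both cases below we have $\ell\le k$ and $k\le n\le k^2$ for large $k$. So the lemma applies, and the error is negligible whenever $S=\mathrm{poly}(n)$.

For the first item, $d=o(\log k/\log\log k)$ gives $(\log k)^{6d}=k^{o(1)}$. Taking $d=\lceil\log\log k\rceil$ yields a single code for all constant depths.

For the second item, take $d=\lfloor(c/7)\log k/\log\log k\rfloor$. The length is at most $k^{1+6c/7+o(1)}$. Pad it to $n=\lfloor k^{1+c}\rfloor$ with zeros that the decoder ignores. This preserves security, since the zeros can be hardwired into the tampering circuit. Finally, $k\le n\le k^2$ gives
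\[
\frac{c}{14}\cdot\frac{\log n}{\log\log n}\le\frac{c}{7}\cdot\frac{\log k}{\log\log k},
\]
so every circuit in the statement has depth at most $d$.
\end{proof}

\begin{remark}[Smaller error]
Lemma~\ref{lem:all} also gives the trade-off between rate and error noted in~\cite{BDGMT18}. For constant $d$ and a small constant $\delta>0$, take $t=\lfloor\delta\log k\rfloor$ and $q=\lfloor k^{\delta/(d+1)}\rfloor$. The length is at most $k^{1+6\delta+o(1)}$, and the error against polynomial-size circuits is $n^{-\Omega(\log n)}$.
\end{remark}

\end{document}
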